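\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\on{\operatorname}
\newcommand\mcl{\mathcal}
\newcommand\mbb{\mathbb}
\newcommand\LL{\mathbb{L}}
\newcommand\Sym{\on{Sym}}
\newcommand\Spec{\on{Spec}}
\newcommand\Pic{\on{Pic}}
\newcommand\Hom{\on{Hom}}
\newcommand\KV[1]{K_0(\on{Var}_{#1})}
\newcommand\red{\mathrm{red}}

\begin{document}

\title{Zeta Functions of Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every curve over every field has rational motivic zeta function, as predicted by Litt. The curve may be geometrically disconnected or geometrically non-reduced, and the Grothendieck ring of varieties is neither localized nor modified. For smooth projective curves we give an explicit denominator and a functional equation. We also show that the index of the curve cannot be replaced by a smaller exponent in this denominator, provided that it is invertible in the ground field.
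\end{abstract}

\maketitle

\section{Introduction}
Fix a field $k$, and let $p$ be its characteristic exponent (so $p=1$ in characteristic zero). A variety is a separated $k$-scheme of finite type. Varieties of dimension at most one are quasi-projective. The Grothendieck ring $\KV{k}$ is generated by the isomorphism classes $[X]$ of varieties, with the relation $[X]=[Y]+[X\setminus Y]$ for each closed subscheme $Y\subset X$, and with product induced by $\times_k$. One obtains the same ring using only quasi-projective varieties. We write $\LL=[\mbb{A}^1]$.

\begin{defn}[{\cite{kapranov}}]
The motivic zeta function of a quasi-projective $k$-variety $X$ is
$$Z_X(t)=Z_{X/k}(t):=\sum_{n\geq 0}[\Sym^n(X)]t^n\in \KV{k}[[t]].$$
A \emph{denominator} of a power series $Z(t)$ is a polynomial $q(t)\in 1+t\KV{k}[t]$ such that $q(t)Z(t)$ is a polynomial. We call $Z(t)$ \emph{rational} if it has a denominator.
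\end{defn}

The following is due to Kapranov when $n=1$, and to Litt in general.

\begin{prop}[{\cite{kapranov}, \cite[Theorem 10 and its proof]{litt}}]\label{known}
Let $C$ be a smooth, projective, geometrically connected curve carrying an effective divisor of degree $n>0$. Then $(1-t^n)(1-\LL^nt^n)$ is a denominator of $Z_C(t)$.
\end{prop}

By passing to a smooth projective model, Litt extends the rationality statement to curves whose normalization has geometrically irreducible components \cite[Corollary 30]{litt}. He then suggests that no hypothesis on the curve should be needed \cite[Remark 31]{litt}. The main purpose of this note is to prove this.

The proof of Proposition \ref{known} rests on the fact that $\Sym^n(C)$ is a Severi-Brauer scheme over $\Pic^n(C)$ for large $n$. There are two obstacles to using it for a general curve.

\begin{exam}
Regard $X=\mbb{P}^1_{\mbb{C}}$ as a curve over $\mbb{R}$. The components of $\Sym^n(X)$ are the products $\mbb{P}^a_{\mbb{C}}\times_{\mbb{C}}\mbb{P}^b_{\mbb{C}}$ with $a<b$ and $a+b=n$, together with the Weil restriction of $\mbb{P}^{n/2}_{\mbb{C}}$ if $n$ is even. Their number grows with $n$, and they are not in general Severi-Brauer varieties.
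\end{exam}

\begin{exam}\label{insepexample}
Let $k=\mbb{F}_p(\alpha,\beta)$, and let $X\subset\mbb{A}^2$ be the integral curve $\alpha x^p+\beta y^p+1=0$. It is nowhere smooth, so it has no smooth model. Its reduction becomes a line over $k^{1/p}$, but the relations defining $\KV{k}$ do not identify varieties which differ by a purely inseparable map.
\end{exam}

We deal with the first obstacle by extending Weil restriction to a multiplicative map on power series. We deal with the second by factoring $Z_X(t)$ according to the multiplicities of zero-cycles modulo $p$. The main result is:

\begin{thm}\label{maintheorem}
Let $k$ be any field and $X$ any $k$-variety of dimension at most one. Then $Z_X(t)$ is rational. More precisely, there are integers $m,e\geq 1$ and $h\geq 0$ such that
$$\Big((1-t^m)\prod_{i=0}^h(1-\LL^mt^{p^im})\Big)^e$$
is a denominator of $Z_X(t)$. If $X_\red$ is geometrically reduced (for instance, if $k$ is perfect), one may take $h=0$.
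\end{thm}

\begin{rem}
The bound on the dimension is necessary, as Larsen and Lunts show that many complex surfaces have irrational zeta function \cite{larsenlunts}. A different series attached to a singular curve, built from Hilbert schemes, is shown to be rational in \cite{brv}.
\end{rem}

For smooth projective curves we can be more precise. The \emph{index} of a curve is the greatest common divisor of the degrees of its closed points. Call a polynomial $\sum_{i=0}^{2m}a_it^i$ \emph{reciprocal of degree $2m$} if $a_0=1$ and $a_{2m-i}=\LL^{m-i}a_i$ for $0\leq i\leq m$.

\begin{thm}\label{functional}
Let $C$ be a connected smooth projective curve over $k$. Let $K=H^0(C,\mcl{O}_C)$ and $r=[K:k]$, and let $g$ and $d$ be the genus and index of $C$ as a curve over $K$. Then
$$Q(t):=Z_{\Spec K/k}(t^d)^{-1}Z_{\Spec K/k}(\LL^dt^d)^{-1}\quad\text{and}\quad P(t):=Q(t)Z_{C/k}(t)$$
are reciprocal polynomials of degrees $2rd$ and $2r(g-1+d)$, respectively. In particular, after inverting $\LL$, the fraction $Z_C=P/Q$ satisfies
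$$Z_C(1/\LL t)=(\LL t^2)^{r(1-g)}Z_C(t).$$
\end{thm}

When $K=k$ we have $Q(t)=(1-t^d)(1-\LL^dt^d)$. In that case the polynomiality of $P$ and the functional equation are asserted in remarks of Kapranov \cite[Remark 1.3.5(a)]{kapranov} and Heinloth \cite[\S3]{heinloth}; we supply a proof using Litt's results on Severi-Brauer varieties. Our last theorem concerns the sharpness of this denominator.

\begin{thm}\label{sharp}
Let $C$ be a smooth, projective, geometrically connected curve over $k$ whose index $d$ is invertible in $k$.
\begin{enumerate}
\item For $a,b\geq 1$, the polynomial $(1-t^a)(1-\LL^bt^b)$ is a denominator of $Z_C(t)$ if and only if $d$ divides both $a$ and $b$.
\item If $d$ is a prime power, then the least degree of a denominator of $Z_C(t)$ is exactly $2d$.
\end{enumerate}
Moreover, for every $d\geq 1$ there is such a curve over $\mbb{C}((s))$, of index $d$, for which the least degree of a denominator is exactly $2d$.
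\end{thm}

\begin{rem}
A real conic $C$ without real points has index $2$, although $\Pic^1(C)$ has a rational point. By Theorem \ref{sharp}, $(1-t)(1-\LL t)Z_C(t)$ is not a polynomial. This confirms the expectation of \cite[Remark 8]{litt}: the exponent in Kapranov's remark must be the least positive degree of a line bundle, rather than of a rational point of the Picard scheme.
\end{rem}

\section{Zero-Cycles}
We begin with two standard ways of checking an identity in the Grothendieck ring. For a variety $S$, let $\KV{S}$ be the Grothendieck ring of varieties over $S$.

\begin{lem}\label{pointwise}
Let $S$ be a $k$-variety.
\begin{enumerate}
\item An element of $\KV{S}$ which vanishes in $\KV{\kappa(s)}$ for every point $s\in S$ is zero.
\item If a morphism $X\to S$ is bijective on $F$-points for every separably closed field $F\supset k$, then $[X]=[S]$ in $\KV{S}$, and hence in $\KV{k}$.
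\end{enumerate}
\end{lem}
\begin{proof}
Vanishing at a generic point of $S$ follows from finitely many relations, and these spread out to a non-empty open subset of $S_\red$. Noetherian induction gives (1). In (2), the fiber over $s$ has a unique point over the separable closure of $\kappa(s)$, which is rational by Galois descent. It has no other geometric points. So its class is $1$, and (1) applies.
\end{proof}

For the rest of this section, $F\supset k$ denotes a separably closed field, with algebraic closure $\bar F$. For $m\geq 0$ put
$$F_m:=\{c\in\bar F: c^m\in F\}.$$
Thus $F_0=\bar F$. If $m=p^vm'$ with $m'$ prime to $p$, then $F_m=F^{1/p^v}$, because $\bar F/F$ is purely inseparable. In particular $F_m$ is a field.

The $\bar F$-points of $\Sym^n(X)$ are the cycles $\sum m_x x$ of degree $n$, with $x\in X(\bar F)$ and $m_x\geq 0$. The next lemma says which of them are $F$-points. It is a form of Rydh's description of such points as quasi-integral cycles \cite[Paper II, \S8]{rydh}.

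\begin{lem}\label{cycles}
Let $X$ be quasi-projective. A cycle $z=\sum m_x x$ lies in $\Sym^n(X)(F)$ if and only if $x\in X(F_{m_x})$ for all $x$.
\end{lem}
\begin{proof}
We may assume that $p>1$ and, replacing $X$ by an open subset containing the support of $z$, that $X=\Spec A$. Given $f_1,\dots,f_s\in A$ and indeterminates $u_0,\dots,u_s$, put
$$\lambda_x=u_0+\sum_j f_j(x)u_j,\qquad \Phi=\prod_x\lambda_x^{m_x}\in\bar F[u].$$
As the $f_j$ vary, the coefficients of $(u_0+\sum f_ju_j)^{\otimes n}$ span $(A^{\otimes n})^{S_n}$. Their values at $z$ are the coefficients of $\Phi$. So $z$ is an $F$-point if and only if $\Phi\in F[u]$ for all choices of the $f_j$.

Suppose $x\in X(F_{m_x})$, and let $p^v$ be the $p$-part of $m_x>0$. Then $\lambda_x^{p^v}\in F[u]$, so $\lambda_x^{m_x}\in F[u]$. This proves sufficiency.

Conversely, suppose $z$ is an $F$-point. Choose $f_1\in A$ arbitrarily, and the other $f_j$ so that the $\lambda_x$ are distinct on the support of $z$. For large $N$ we have $\lambda_x^{p^N}\in F[u]$, so
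$$\lambda_x^{m_x}=\gcd(\Phi,\lambda_x^{p^N})\in F[u],$$
where the gcd is taken monic in $u_0$. The coefficient of $u_1^{m_x}$ gives $f_1(x)^{m_x}\in F$.
\end{proof}

As a first consequence, the usual additivity of the zeta function holds over every field.

\begin{cor}\label{additive}
If $X$ is quasi-projective and $Y\subset X$ is a closed subscheme, then $Z_X(t)=Z_Y(t)Z_{X\setminus Y}(t)$. In particular $Z_X(t)=Z_{X_\red}(t)$.
\end{cor}
\begin{proof}
By Lemma \ref{cycles}, the addition map
$$\coprod_{i+j=n}\Sym^i(Y)\times\Sym^j(X\setminus Y)\to\Sym^n(X)$$
is bijective on $F$-points. Apply Lemma \ref{pointwise}.
\end{proof}

Now suppose $p>1$, and let $X=\Spec A$ be an affine variety. Put
$$X_i:=\Spec k[A^{p^i}],$$
where $k[A^{p^i}]\subset A$ is the $k$-subalgebra generated by the $p^i$-th powers. The map $X\to X_i$ is a finite universal homeomorphism, and we use it to identify $X(\bar F)$ with $X_i(\bar F)$. Let $B^n\subset \Sym^n(X)$ be the open subset of cycles all of whose multiplicities are less than $p$, and put $B_X(t):=\sum_n [B^n]t^n$.

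\begin{prop}\label{frobenius}
We have $Z_X(t)=B_X(t)Z_{X_1}(t^p)$.
\end{prop}
\begin{proof}
The multiplication map $(A^{\otimes p})^{S_p}\to A$ has image in $k[A^p]$, since $(\sum f_ju_j)^p=\sum f_j^pu_j^p$. So $x\mapsto px$ defines a morphism $X_1\to\Sym^p(X)$. Adding cycles, we obtain a morphism
$$\coprod_{a+pb=n}B^a\times\Sym^b(X_1)\to\Sym^n(X),\qquad (y,z)\mapsto y+pz.$$
Division with remainder, $m_x=a_x+pb_x$ with $0\leq a_x<p$, shows that it is bijective on $\bar F$-points. We have $F_{m_x}=F_{a_x}\cap F_{pb_x}$, and $x\in X(F_{pb_x})$ if and only if $x\in X_1(F_{b_x})$. So by Lemma \ref{cycles} it is also bijective on $F$-points, and Lemma \ref{pointwise} applies.
\end{proof}

For a finite extension $k'/k$, let $\pi_*:\KV{k'}\to\KV{k}$ be the $\mbb{Z}[\LL]$-linear map which regards a $k'$-variety as a $k$-variety. The following is the key step over imperfect fields. The idea is that sufficiently many rational points determine the geometric reduction of a curve, together with its field of definition.

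\begin{prop}\label{descent}
Suppose $p>1$, and let $X$ be a geometrically irreducible affine $k$-variety of dimension at most one. Then there are a finite purely inseparable extension $k'/k$ and a polynomial $a(t)\in\KV{k}[t]$ such that $Y:=(X_{k'})_\red$ is geometrically integral over $k'$ and
$$Z_{X/k}(t)=\pi_*Z_{Y/k'}(t)+a(t)Z_{X_1/k}(t^p).$$
\end{prop}
\begin{proof}
Embed $X$ in $\mbb{A}^N$, and let $J\subset\bar k[T_1,\dots,T_N]$ be the prime ideal of $(X_{\bar k})_\red$. Choose $\delta$ so that $J$ is generated by its subspace $J_{\leq\delta}$ of polynomials of degree at most $\delta$. Order the monomials, and let $k'$ be generated over $k$ by the coefficients of the reduced row echelon basis of $J_{\leq\delta}$. This basis is fixed by $\on{Aut}(\bar k/k)$, so $k'/k$ is finite and purely inseparable. The basis defines a geometrically integral subvariety of $\mbb{A}^N_{k'}$, which is $Y$.

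We claim that there is an integer $M$, independent of $F$, such that $k'$ embeds in $F$ whenever $X(F)$ has more than $M$ elements. In dimension zero we may take $M=1$, and the claim is vacuous. In dimension one, let $M$ be $\delta$ times the degree of the projective closure of $Y$. By B\'ezout's theorem, a polynomial of degree at most $\delta$ over $\bar F$ which vanishes at $M+1$ points of $X(F)$ vanishes on the integral curve $Y_{\bar F}$. So $J_{\leq\delta}\otimes_{\bar k}\bar F$ is the kernel of evaluation at these points, which is a linear map defined over $F$. Its reduced row echelon basis therefore has coefficients in $F$. This proves the claim.

Let $\epsilon=[\Spec k']\in\KV{k}$, and let $n>(p-1)M$. An $F$-point of $B^n$ is supported at more than $M$ points, and by Lemma \ref{cycles} these all lie in $X(F)$. So if $B^n(F)\neq\emptyset$, there is a $k$-embedding $k'\to F$. It is unique, as $k'/k$ is purely inseparable. Hence $B^n\times_k\Spec k'\to B^n$ is bijective on $F$-points, and $\epsilon[B^n]=[B^n]$. It follows that
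$$a(t):=(1-\epsilon)B_X(t)$$
is a polynomial. By Proposition \ref{frobenius},
$$(1-\epsilon)Z_{X/k}(t)=a(t)Z_{X_1/k}(t^p).$$
On the other hand, symmetric powers commute with field extension, so by Corollary \ref{additive}
$$\epsilon Z_{X/k}(t)=\pi_*Z_{X_{k'}/k'}(t)=\pi_*Z_{Y/k'}(t).$$
Adding the last two equations gives the result.
\end{proof}

\begin{exam}\label{insepformula}
For the curve of Example \ref{insepexample} we have $k'=k^{1/p}$, $Y\simeq\mbb{A}^1_{k'}$ and $X_1\simeq\mbb{A}^1_k$. Two points determine a line, so only cycles supported on at most one point contribute to $a(t)$. Thus
$$Z_X(t)=\frac{\epsilon}{1-\LL t}+\frac{(1-\epsilon)\big(1+[X](t+\cdots+t^{p-1})\big)}{1-\LL t^p}.$$
This shows how the factors with $i>0$ arise in Theorem \ref{maintheorem}.
\end{exam}

\section{The Motive of a Weil Restriction}
Let $K/k$ be a finite separable extension of degree $r$. Let $k^s$ be a separable closure of $k$, and put $\Omega=\Hom_k(K,k^s)$. For a quasi-projective $K$-variety $V$ and $\sigma\in\Omega$, write $V_\sigma=V\otimes_{K,\sigma}k^s$. The Weil restriction $R(V)$ is the $k$-variety obtained from $\prod_\sigma V_\sigma$ by Galois descent.

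We need to extend $R$ to virtual classes and to power series. The construction follows a familiar pattern: compare the norm on Burnside rings \cite{tambara} and the Weil transfer of cycles \cite{karpenko}. For power series it is an instance of the idea of a motivic Euler product \cite{bilu}. We give a direct treatment valid over every field.

Let $\mathbf{t}=(t_1,\dots,t_s)$. A \emph{graded variety} is a finite disjoint union $V=\coprod_{\lambda\in\mbb{N}^s}V^\lambda$ of quasi-projective varieties, and its class is $\sum[V^\lambda]\mathbf{t}^\lambda$. Products are graded by the sum of the degrees, so $R(V)$ is again graded. A \emph{monomial substitution} replaces each $t_i$ by $\LL^{a_i}$, with $a_i\geq 0$, times a monomial (possibly $1$) in some finite set of variables.

\begin{prop}\label{norm}
There are maps $N:\KV{K}[\mathbf{t}]\to\KV{k}[\mathbf{t}]$ with the following properties.
\begin{enumerate}
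\item $N([V])=[R(V)]$ for every graded variety $V$. In particular $N(1)=1$ and $N(t_i)=t_i^r$.
\item $N(fg)=N(f)N(g)$.
\item $N$ commutes with monomial substitutions.
\item In one variable, $f\equiv g\bmod t^n$ implies $N(f)\equiv N(g)\bmod t^n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mcl{P}$ be the finite \'etale $k$-scheme whose $k^s$-points are the subsets of $\Omega$. For $\mcl{P}$-varieties $U$ and $U'$, let $U*U'$ be the part of $U\times_kU'$ lying over pairs of disjoint subsets, mapped to $\mcl{P}$ by taking the union. This product makes the group $\KV{\mcl{P}}[\mathbf{t}]$ into a commutative ring, whose unit is the point over $\emptyset$. The classes supported over non-empty subsets form an ideal $\mcl{I}$, and $\mcl{I}^{r+1}=0$.

For a graded $K$-variety $V$, let $\Pi(V)\to\mcl{P}$ be the Galois descent of
$$\coprod_{S\subset\Omega}\ \prod_{\sigma\in S}V_\sigma.$$
Its class lies in the multiplicative group $1+\mcl{I}$. If $W\subset V$ is closed, the natural map $\Pi(W)*\Pi(V\setminus W)\to\Pi(V)$ is bijective on points over separably closed fields: one sorts the coordinates according to whether they lie in $W$. By Lemma \ref{pointwise}, $\Pi$ therefore induces a homomorphism
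$$\Pi:(\KV{K}[\mathbf{t}],+)\to(1+\mcl{I},*).$$
Define $N(f)$ to be the fiber of $\Pi(f)$ over the rational point $\Omega\in\mcl{P}(k)$. Then (1) is clear. The congruence $\Pi(t^nh)\equiv 1\bmod t^n$ holds when $h$ is the class of a graded variety, hence for all $h$. This gives (4).

For classes of graded varieties, (2) holds because $R$ commutes with products. A monomial substitution replaces $V^\lambda$ by $V^\lambda\times\mbb{A}^{\sum a_i\lambda_i}$ and changes the grading by an additive map. By descent for vector bundles, the Weil restriction of the resulting variety is a vector bundle over $R(V)$, of rank $\sum a_i\mu_i$ over the part of degree $\mu$. So (3) also holds for classes of graded varieties.

To pass to arbitrary classes, note that for any $f,f'$ and all $n\in\mbb{Z}$,
$$\Pi(f+nf')=\sum_{j=0}^r\binom{n}{j}\,\Pi(f)*(\Pi(f')-1)^{*j}.$$
So $n\mapsto N(f+nf')$ has the form $\sum_{j=0}^r\binom{n}{j}c_j$, and a function of this form is determined by its values at $n\geq 0$. Now substitute $f=[V]+n[W]$ into (3), or into (2) with $g$ the class of a graded variety. Both sides are functions of $n$ of this form, and they agree for $n\geq 0$. Hence they agree for $n=-1$, that is, for arbitrary $f$. Applying the same argument to $g$ completes the proof of (2).
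\end{proof}

By (4), $N$ extends continuously to a multiplicative map
$$N:\KV{K}[[t]]\to\KV{k}[[t]].$$
It takes polynomials to polynomials, and commutes with the substitutions $t\mapsto\LL^at^b$ for $b\geq 1$.

\begin{prop}\label{normzeta}
For every quasi-projective $K$-variety $X$, we have $$Z_{X/k}(t)=N(Z_{X/K}(t)).$$ In particular $N(1-\LL^at^b)=Z_{\Spec K/k}(\LL^at^b)^{-1}$ for $a\geq 0$ and $b\geq 1$.
\end{prop}
\begin{proof}
As $X\otimes_kk^s=\coprod_\sigma X_\sigma$, there is a Galois-equivariant isomorphism
$$\Sym^n(X/k)\otimes_k k^s\simeq\coprod_{\sum n_\sigma=n}\ \prod_\sigma\Sym^{n_\sigma}(X_\sigma).$$
The right side descends to the degree $n$ part of $R\big(\coprod_{i\leq n}\Sym^i(X/K)\big)$. This proves the first statement. For the second, take $X=\Spec K$, so that $Z_{X/K}(t)=(1-t)^{-1}$, and substitute $\LL^at^b$ for $t$.
\end{proof}

\begin{cor}\label{transfer}
Let $G$ be the Galois group of a normal closure of $K/k$, and let $m=|G|$. Let $X$ be a quasi-projective $K$-variety. If $\prod_j(1-\LL^{a_j}t^{b_j})$ is a denominator of $Z_{X/K}(t)$, then $\prod_j(1-\LL^{ma_j}t^{mb_j})^r$ is a denominator of $Z_{X/k}(t)$.
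\end{cor}
\begin{proof}
By Propositions \ref{norm} and \ref{normzeta}, $Z_{X/k}(t)$ is a polynomial multiple of $\prod_jZ_{\Spec K/k}(\LL^{a_j}t^{b_j})$. So it suffices to show that $(1-t^m)^rZ_{\Spec K/k}(t)$ is a polynomial.

As in \cite{rokaeus}, Galois theory gives a ring homomorphism from the Burnside ring of $G$ to $\KV{k}$. It takes $\sum[\Sym^n\Omega]t^n$ to $Z_{\Spec K/k}(t)$. An element of the Burnside ring is determined by its numbers of fixed points under the subgroups $H\subset G$. Counting $H$-fixed points takes our series to $\prod_O(1-t^{|O|})^{-1}$, where $O$ runs over the $H$-orbits in $\Omega$. There are at most $r$ orbits, each of size dividing $m$. So for every $H$, the product with $(1-t^m)^r$ is a polynomial of degree at most $mr$.
\end{proof}

\section{The Abel-Jacobi Morphism}
Over an imperfect field, even a smooth affine curve need not have a smooth projective model. We therefore work directly with affine curves, using the generalized Jacobians of Rosenlicht and Serre \cite[Chapters IV and V]{serre}.

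\begin{prop}\label{affine}
Let $U$ be a smooth, geometrically connected affine curve with a closed point of degree $d$. Then $1-\LL^dt^d$ is a denominator of $Z_U(t)$.
\end{prop}
\begin{proof}
Let $\bar U$ be the regular projective model of $U$. Pinch the non-empty finite set $\bar U\setminus U$ to a single rational point $\infty$. That is, if $B$ is the ring of an affine neighborhood of this set and $I\subset B$ is its ideal, replace $B$ by $k+I$. We obtain a geometrically integral projective curve $C'=U\cup\{\infty\}$, of arithmetic genus $\gamma$, say. As $C'$ has a rational point, $\Pic^n(C')$ is a variety and there is a Poincar\'e bundle $\mcl{L}$ on $C'\times\Pic^n(C')$ \cite[\S\S8.1, 8.2, 9.2]{blr}.

Let $n\geq 2\gamma$. Over an algebraically closed field, a torsion-free sheaf of rank one on $C'$ with non-zero $H^1$ embeds in the dualizing sheaf, so its Euler characteristic is at most $\gamma-1$. Hence $H^1(M)=H^1(\mathfrak{m}_\infty M)=0$ for every line bundle $M$ of degree $n$. It follows that the pushforward $\mcl{V}$ of $\mcl{L}$ to $\Pic^n(C')$ is a vector bundle of rank $n+1-\gamma$, which commutes with base change and surjects onto $\mcl{L}|_{\infty}$.

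The bundle of lines in $\mcl{V}$ parametrizes effective Cartier divisors of degree $n$ on $C'$. Those avoiding $\infty$ form the complement of a bundle of hyperplanes. As $U$ is smooth, this complement is $\Sym^n(U)$ \cite[\S\S8.2, 9.3]{blr}. Therefore
$$[\Sym^n(U)]=\LL^{n-\gamma}[\Pic^n(C')].$$
Translation by our closed point gives $\Pic^n(C')\simeq\Pic^{n+d}(C')$. So $[\Sym^{n+d}(U)]=\LL^d[\Sym^n(U)]$ for all $n\geq 2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Call a series \emph{admissible} if it has a denominator which is a product of polynomials $1-\LL^at^b$, where $b\geq 1$ and either $a=0$ or $b=p^ia$ for some $i\geq 0$. Any such product divides a polynomial of the form in the theorem. Admissible series form a ring containing the polynomials, and they are preserved by $t\mapsto t^p$ and by $\pi_*$. We show that $Z_X(t)$ is admissible over every field, by running the following three steps first in dimension zero and then in dimension one.

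\emph{Step 1: $X$ is affine and geometrically integral.} In dimension zero, $X=\Spec k$ and $Z_X(t)=(1-t)^{-1}$. In dimension one, $X$ has a dense smooth affine open subset. We conclude by Proposition \ref{affine}, Corollary \ref{additive} and the case of dimension zero.

\emph{Step 2: $X=\Spec A$ is integral and geometrically irreducible.} If $p=1$, this is Step 1, so let $p>1$. Each $X_i$ is integral and geometrically irreducible, of the same dimension as $X$. The fraction field of $A$ is finite over a purely transcendental extension $k_0$ of $k$. For large $i$, the ring $k[A^{p^i}]$ lies in a separable extension of $k_0$, so $X_i$ is geometrically reduced. We induct on the least such $i$. The case $i=0$ is Step 1. If $i>0$, use the formula
$$Z_{X/k}(t)=\pi_*Z_{Y/k'}(t)+a(t)Z_{X_1/k}(t^p)$$
of Proposition \ref{descent}. The first term is admissible by Step 1 over $k'$. The second is admissible by induction, since $(X_1)_{i-1}=X_i$.

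\emph{Step 3: $X$ is arbitrary.} By Corollary \ref{additive} we may stratify, and so assume that $X$ is integral, normal and affine. Let $K$ be the separable algebraic closure of $k$ in the function field of $X$. Then $K/k$ is finite, $K\subset\mcl{O}(X)$ by normality, and $X$ is geometrically irreducible over $K$. By Step 2, $Z_{X/K}(t)$ is admissible. By Corollary \ref{transfer}, so is $Z_{X/k}(t)$.

In dimension zero this argument produces only factors with $a=0$. If $X_\red$ is geometrically reduced, its one-dimensional strata are geometrically integral over the corresponding fields $K$, so Step 2 is not needed for them. Then only factors with $a=0$ or $a=b$ occur, and we may take $h=0$.
\end{proof}

We now turn to projective curves. We use the following result of Litt \cite[Corollaries 21 and 26]{litt}. Let $F$ be any field, let $\alpha\in\on{Br}(F)$ have index $\rho$, and let $V_\alpha$ be the Severi-Brauer variety of dimension $\rho-1$ and class $\alpha$. If $V$ is a Severi-Brauer variety of dimension $h-1$ and class $\alpha$, then $\rho$ divides $h$ and
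\begin{equation}\label{sb}
[V]=[V_\alpha]\,\frac{\LL^h-1}{\LL^\rho-1}\in\KV{F}.
\end{equation}
Here and below, such fractions are computed in the polynomial ring $\mbb{Z}[\LL]$. The formula also holds for $h=0$ and $V=\emptyset$.

\begin{lem}\label{dual}
We have $[V_\alpha]=[V_{-\alpha}]$.
\end{lem}
\begin{proof}
We may assume $\rho\geq 2$. The varieties $V_\alpha$ and $V_{-\alpha}$ are dual; let $W\subset V_\alpha\times V_{-\alpha}$ be the incidence divisor. Both varieties split over the residue field of any point of $V_\alpha$. So by Lemma \ref{pointwise},
$$[V_\alpha\times V_{-\alpha}]=[V_\alpha][\mbb{P}^{\rho-1}],\qquad [W]=[V_\alpha][\mbb{P}^{\rho-2}].$$
Hence $[V_\alpha]=[V_\alpha\times V_{-\alpha}]-\LL[W]$, and the right side is symmetric in $\alpha$ and $-\alpha$.
\end{proof}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ and index $d$. Fix a divisor $D$ of degree $d$, not necessarily effective. Put $s_n=[\Sym^n(C)]$, with $s_n=0$ for $n<0$, and let
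$$a_n:=s_n-(1+\LL^d)s_{n-d}+\LL^ds_{n-2d}$$
be the coefficient of $t^n$ in $(1-t^d)(1-\LL^dt^d)Z_C(t)$.

\begin{prop}\label{relations}
Let $m=g-1+d$.
\begin{enumerate}
\item For every integer $n\leq m$, we have $a_{2m-n}=\LL^{m-n}a_n$.
\item For $n>2g-2$, we have $s_{n+d}-s_n=\LL^{n+1-g}(s_{n+d}-\LL^ds_n)$.
\item If $g=1$, then $s_{jd}=(1+\LL^d+\cdots+\LL^{(j-1)d})s_d$ for $j\geq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
For a field $F\supset k$, let $\delta:\Pic_{C/k}(F)\to\on{Br}(F)$ be the obstruction homomorphism, which vanishes on the classes of line bundles on $C_F$. With the appropriate sign convention, the fiber of the Abel-Jacobi morphism over $\xi\in\Pic_{C/k}(F)$ is a Severi-Brauer variety of class $\delta(\xi)$ and dimension $h^0(\xi)-1$, or is empty if $h^0(\xi)=0$; see \cite[\S5]{brauer}.

For $\xi\in\Pic^n(C)$, put $\xi^*=K_C+2D-\xi$, where $K_C$ is a canonical divisor. This has degree $2m-n$. The isomorphisms $\xi\mapsto\xi-jD$ and $\xi\mapsto\xi^*-jD$, for $j=0,1,2$, allow us to view all six symmetric powers in (1) as varieties over $\Pic^n(C)$. By Lemma \ref{pointwise}, it suffices to check (1) over each point $\xi$.

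Let $\alpha=\delta(\xi)$, of index $\rho$, and let $h_j=h^0(\xi-jD)$. We have $\delta(\xi-jD)=\alpha$ and $\delta(\xi^*-jD)=-\alpha$. By Riemann-Roch,
$$h^0(\xi^*-jD)=h_{2-j}+(m-n)+(1-j)d.$$
By \eqref{sb}, the fibers of $a_n$ and $a_{2m-n}$ over $\xi$ are respectively
$$[V_\alpha]\,\frac{\LL^{h_0}-(1+\LL^d)\LL^{h_1}+\LL^{d+h_2}}{\LL^\rho-1}$$
and
$$[V_{-\alpha}]\,\frac{\LL^{m-n}\big(\LL^{d+h_2}-(1+\LL^d)\LL^{h_1}+\LL^{h_0}\big)}{\LL^\rho-1}.$$
So (1) follows from Lemma \ref{dual}.

The other parts are checked in the same way; a version of (2) appears in Litt's proof of Proposition \ref{known}. Over $\xi\in\Pic^n(C)$, both sides of (2) have fiber $[V_\alpha]\LL^{n+1-g}(\LL^d-1)/(\LL^\rho-1)$. Over $\xi\in\Pic^d(C)$, both sides of (3) have fiber $[V_\alpha](\LL^{jd}-1)/(\LL^\rho-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functional}]
As $C$ is smooth, $K/k$ is separable, and $C$ is smooth and geometrically connected over $K$. The polynomial $Q_K(t)=(1-t^d)(1-\LL^dt^d)$ is reciprocal of degree $2d$. Proposition \ref{relations}(1), applied over $K$ and including the cases $n<0$, shows that $P_K(t)=Q_K(t)Z_{C/K}(t)$ is a reciprocal polynomial of degree $2(g-1+d)$. By Proposition \ref{normzeta}, $Q=N(Q_K)$ and $P=N(P_K)$. So it suffices to show that $N$ takes reciprocal polynomials of degree $2m$ to reciprocal polynomials of degree $2rm$.

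A polynomial with constant term $1$ is reciprocal of degree $2m$ if and only if it equals $H(1,\LL t^2,t)$ for some form $H(x,y,z)$ of degree $m$ which is symmetric in $x$ and $y$. Indeed, in one direction take
$$H=a_mz^m+\sum_{i<m}a_iz^i(x^{m-i}+y^{m-i}).$$
In the other, for $i>j$ and $i+j+c=m$, the form $z^c(x^iy^j+x^jy^i)$ specializes to $\LL^j(t^{m-(i-j)}+\LL^{i-j}t^{m+(i-j)})$, while $z^{m-2i}x^iy^i$ specializes to $\LL^it^m$.

By Proposition \ref{norm}, $N(H)$ is symmetric in $x$ and $y$. Applying $N$ to $H(ux,uy,uz)=u^mH(x,y,z)$ shows that it is a form of degree $rm$. Finally, $N(H(1,\LL t^2,t))=N(H)(1,\LL t^2,t)$ has constant term $N(1)=1$.

The functional equation follows, since a reciprocal polynomial $f$ of degree $2m$ satisfies $f(1/\LL t)=(\LL t^2)^{-m}f(t)$.
\end{proof}

\section{Minimal Denominators}
To bound denominators from below, we need an invariant which detects the degrees of closed points without killing $\LL$. We use the numerical Chow groups modulo a prime.

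\begin{lem}\label{tau}
Let $\ell$ be a prime invertible in $k$. There is an additive map $\tau:\KV{k}\to\mbb{Z}[u]$ such that $\tau(\LL x)=u\tau(x)$ for all $x$, and such that the following hold for every smooth, projective, geometrically connected variety $X$ of dimension $n$.
\begin{enumerate}
\item $\tau([X])$ has degree at most $n$. If $X$ has a closed point of degree prime to $\ell$, then the coefficients of $u^0$ and $u^n$ in $\tau([X])$ are $1$.
\item If every closed point of $X$ has degree divisible by $\ell$, then $\tau$ vanishes on the ideal generated by $[X]$.
\end{enumerate}
\end{lem}
\begin{proof}
Passing to the perfect closure changes the degrees of closed points only by powers of $p$, so we may assume $k$ is perfect. There is a ring homomorphism from $\KV{k}$ to the Grothendieck ring of effective Chow motives with $\mbb{Z}[1/p]$-coefficients, taking each smooth projective variety to its motive. In characteristic zero this is due to Gillet and Soul\'e \cite{gilletsoule}. In positive characteristic it is obtained by combining motives with compact support \cite[Chapter 5]{kelly} with Bondarko's identification of the Grothendieck groups of effective geometric motives and effective Chow motives \cite{bondarko}. We reduce the coefficients modulo $\ell$, and write $\mathbf{L}$ for the Lefschetz motive.

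For a motive $M$, let $\tau_i(M)$ be the rank of the composition pairing
$$\Hom(\mathbf{L}^{\otimes i},M)\times\Hom(M,\mathbf{L}^{\otimes i})\to\on{End}(\mathbf{L}^{\otimes i})=\mbb{F}_\ell.$$
For the motive of a smooth projective variety $X$, this is the intersection pairing between $CH^i(X)/\ell$ and $CH_i(X)/\ell$. It factors through the \'etale cohomology of $X_{\bar k}$ with $\mbb{F}_\ell$-coefficients, so its rank is finite. The number $\tau_i(M)$ is additive in $M$. Moreover $\tau_{i+1}(M\otimes\mathbf{L})=\tau_i(M)$, and $\tau_0(M\otimes\mathbf{L})=0$ for effective $M$. So $\tau:=\sum_i\tau_iu^i$ is additive and satisfies $\tau(\LL x)=u\tau(x)$.

For $i=0$ and $i=n$, the pairing on $X$ is given by the degree of zero-cycles modulo $\ell$. This gives (1). In (2), every zero-cycle on $X\times W$ has degree divisible by $\ell$, for any smooth projective $W$. So the pairings vanish on the motive of $X\times W$ and on all of its summands. Every effective motive is a summand of the motive of some $W$, and (2) follows.
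\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{functional}, $(1-t^d)(1-\LL^dt^d)$ is a denominator. So we need only prove necessity in (1), and the lower bounds on the degree. Keep the notation $s_n=[\Sym^n(C)]$. Let $\ell$ be a prime invertible in $k$, let $w$ be the largest power of $\ell$ dividing $d$, and let $\tau$ be as in Lemma \ref{tau}.

A closed point of degree $e$ on $\Sym^n(C)$ gives a divisor of degree $n$ over an extension of degree $e$. Its pushforward to $C$ has degree $ne$, so $d\mid ne$. Hence if $w\nmid n$, every closed point of $\Sym^n(C)$ has degree divisible by $\ell$. Thus $\tau$ vanishes on the ideal
$$I:=(s_n: w\nmid n)\subset\KV{k}.$$

Conversely, suppose $w\mid n$ and $n\geq g$. Choose a finite Galois extension $k_1/k$ with $C(k_1)\neq\emptyset$, and let $k_2$ be the fixed field of a Sylow $\ell$-subgroup of its Galois group. The index of $C_{k_2}$ divides both $d$ and $[k_1:k_2]$, so it divides $w$. By Riemann-Roch, $\Sym^n(C)(k_2)\neq\emptyset$. So $\Sym^n(C)$ has a closed point of degree prime to $\ell$, and the coefficients of $u^0$ and $u^n$ in $\tau(s_n)$ are $1$.

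(1) Suppose $(1-t^a)(1-\LL^bt^b)$ is a denominator. For large $n$ divisible by $w$, we have
$$\tau(s_n)-\tau(s_{n-a})-u^b\tau(s_{n-b})+u^b\tau(s_{n-a-b})=0.$$
The coefficient of $u^0$ shows that $\tau(s_{n-a})\neq 0$, so $w\mid a$. The second and fourth terms have degree less than $n$, so the coefficient of $u^n$ shows that $\tau(s_{n-b})\neq 0$. Thus $w\mid b$. Letting $\ell$ run over the prime factors of $d$ gives the claim.

(2) Choose $\ell$ so that $w=d$. Suppose $q(t)=\sum q_jt^j$ is a denominator of degree less than $2d$. For all large $n$ divisible by $d$, the coefficient of $t^{n+d}$ in $q(t)Z_C(t)$ gives
$$s_{n+d}\equiv-q_ds_n\bmod I.$$
Hence $s_{n+d}^2-s_ns_{n+2d}\in I$. On the other hand, Proposition \ref{relations}(1) gives $s_{n+2d}=(1+\LL^d)s_{n+d}-\LL^ds_n$ for large $n$. Together with Proposition \ref{relations}(2), this yields
\begin{align*}
s_{n+d}^2-s_ns_{n+2d}&=(s_{n+d}-s_n)(s_{n+d}-\LL^ds_n)\\
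&=\LL^{n+1-g}(s_{n+d}-\LL^ds_n)^2.
\end{align*}
Therefore $\tau\big((s_{n+d}-\LL^ds_n)^2\big)=0$. But this polynomial has the same constant term as $\tau(s_{n+d}^2)$, which is $1$ by Lemma \ref{tau}(1). This is a contradiction.

For the last assertion, let $\mcl{O}=\mbb{C}[[s]]$ and $k=\mbb{C}((s))$. We use the motivic Serre invariant. By a theorem of Nicaise \cite[\S5]{nicaise}, there is a ring homomorphism
$$S:\KV{k}\to\KV{\mbb{C}}/(\LL-1)$$
with $S(\LL)=1$ and the following property. If $X$ is smooth and proper, and $\mcl{X}$ is a smooth separated $\mcl{O}$-scheme of finite type with generic fiber $X$ and $\mcl{X}(\mcl{O})=X(k)$, then $S([X])$ is the class of the special fiber of $\mcl{X}$. In particular $S([X])=0$ if $X(k)=\emptyset$.

Let $E$ be a complex elliptic curve, and embed $\mu_d$ in $E$. Let $z^d=s$, and let $\mu_d$ act on $E$ by translation and on $z$ by scaling. The diagonal action is free, so
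$$\mcl{C}:=(E\times\Spec\mbb{C}[[z]])/\mu_d$$
is regular. It is projective and flat over $\mcl{O}$, with special fiber $dE'$, where $E'=E/\mu_d$. Its generic fiber $C$ has genus one. Every closed point of $C$ has degree divisible by $d$, and $C$ has points over $\mbb{C}((z))$, so $C$ has index $d$. Hence $S(s_n)=0$ if $d\nmid n$.

Let $\mcl{X}$ be the scheme of relative effective Cartier divisors of degree $d$ on $\mcl{C}/\mcl{O}$, an open subscheme of the Hilbert scheme. Its generic fiber is $\Sym^d(C)$. It is smooth over $\mcl{O}$, because one can lift the local equations of a divisor with finite support. As $\mcl{C}$ is regular, the closure of a divisor on $C$ is Cartier, so $\mcl{X}(\mcl{O})=\Sym^d(C)(k)$.

The curve $E'$ is covered by Zariski open sets $U$ on which the line bundles associated to the $\mu_d$-torsor $E\to E'$ are trivial. Over such a $U$, the special fiber of $\mcl{C}$ is isomorphic to $U\times T$, where $T=\Spec\mbb{C}[z]/(z^d)$. An effective Cartier divisor of length $d$ on $U\times T$ is finite and flat of degree one over $T$, so it is the graph of a jet $T\to U$. The special fiber of $\mcl{X}$ therefore has class $\LL^{d-1}[E']$, and $S(s_d)=[E']$. Proposition \ref{relations}(3) now gives $S(s_{jd})=j[E']$ for $j\geq 1$.

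Compose $S$ with the Hodge-Deligne polynomial evaluated at $(u,u^{-1})$. We obtain a ring homomorphism $\KV{k}\to\mbb{Q}(u)$ which takes $Z_C(t)$ to
$$1+(2-u-u^{-1})\frac{t^d}{(1-t^d)^2}.$$
In lowest terms this fraction has denominator $(1-t^d)^2$. So every denominator of $Z_C(t)$ has degree at least $2d$.
\end{proof}

\begin{rem}
Theorems \ref{maintheorem} and \ref{functional} hold over every field, but our lower bounds leave some questions open. We do not know whether Theorem \ref{sharp}(2) holds for every curve whose index has several prime factors. In positive characteristic, the method does not detect the $p$-part of the index, and we do not prove that the factor $1-\LL t^p$ in Example \ref{insepformula} is indispensable.
\end{rem}

\end{document}
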